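\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=.9in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mc}{\mathcal}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Av}{Av}

\title{Stable equilibria of the hypersingular Riesz energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
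We study the critical points of the Riesz $s$-energy of $N$ points on a closed manifold of dimension $d\ge2$, in the hypersingular range $s>d$. Our main result is that every local minimizer has energy of the optimal order $N^{1+s/d}$. More generally, a critical point of Morse index $m$ has energy at most $CN(N^{1/d}+m)^s$. We also show that local minimizers fill the manifold at a polynomial rate, and that each of their limit distributions is equivalent to surface measure. On a curve, equilibria are known to be asymptotically optimal and equidistributed. We show that on surfaces both properties can fail, even for local minimizers, for every $s>2$.
\end{abstract}

\tableofcontents

\section{Introduction}

A well known theorem of Hardin--Saff \cite{HS}, often called the \emph{poppy-seed bagel theorem}, describes the best way to spread $N$ repelling points over a compact $d$-dimensional manifold $M\subset\R^p$. The points are to minimize the Riesz energy
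\begin{equation}\label{energy}
E(\x):=\sum_{i\ne j}\frac1{|x_i-x_j|^{s}},\qquad \x=(x_1,\dots,x_N)\in M^N,
\end{equation}
with a \emph{hypersingular} exponent $s>d$. The minimum is then asymptotic to a constant times $N^{1+s/d}$, and the minimizers become uniformly distributed on $M$. This is the basis of a standard method for discretizing manifolds; see the monograph of Borodachov--Hardin--Saff \cite{BHS}.

The configurations that one actually computes are seldom minimizers. A descent method stops at a \emph{stable equilibrium}, and there appear to be very many of these. For the Thomson problem and its generalizations on the sphere, the experiments of Erber--Hockney \cite{EH} and Calef--Griffiths--Schulz \cite{CGS} indicate exponential growth in $N$. How far above the minimum can a stable equilibrium lie, and must it spread over the whole manifold? The first question was studied numerically by Calef--Griffiths--Schulz--Fichtl--Hardin \cite{CGSFH}. The arguments used for minimizers address neither, because they compare a configuration with distant competitors.

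On curves there is a complete answer. Hardin--Saff--Shu--Tadmor \cite{HSST} proved that, on a smooth closed curve and for $s>1$, the gradient flow of \eqref{energy} leads from every initial configuration to one with nearly minimal energy and nearly uniform distribution. In particular, all equilibria are asymptotically optimal. Their proof relies on the ordering of the points, as do the hydrodynamic limits of Oelschl\"ager \cite{Oel} and McSwiggen--Serfaty \cite{MS}. The last paper stresses that the convexity available in one dimension is missing in higher dimensions. Indeed, equally spaced points on a great circle of a sphere form an equilibrium with energy of order $N^{1+s}$. For $d\ge2$ and $s>d$ we know of no earlier bound of the right order on the energy of local minimizers, even on $S^2$.

There is also a reason to doubt that such a bound exists. As $s\to\infty$ the problem becomes one of hard spheres, and the constructions of Kahle \cite{Kah} and Dennis--Corwin \cite{DC} give jammed packings of arbitrarily low density, in which thin struts surround large voids. If such a framework could be stable for a fixed $s$, its energy would far exceed $N^{1+s/d}$.

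We prove that this cannot happen. On every closed manifold and for every $s>d$, all stable equilibria have energy within a constant factor of the minimum. They leave no holes, and their limit distributions have the same null sets as surface measure. We also show that the sharper conclusions of \cite{HSST} are special to curves. For every $s>2$ there is a surface whose local minimizers need be neither asymptotically optimal nor equidistributed.

The mechanism is buckling. Force balance says that the stress tensor of the configuration, in the sense of Irving--Kirkwood \cite{IK}, has a controlled divergence. This alone allows the stress to concentrate on curves. But a compressed chain is unstable to short transverse waves, an effect familiar from the physics of jamming \cite{WSNW}. Testing stability against such waves shows that the stress is uniformly elliptic, down to the scale of the distance between neighbors. Serre's \emph{compensated integrability} inequality \cite{Ser} then forbids concentration.

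Several of our steps have precedents in other settings. Serre \cite{Ser2} applied compensated integrability to tensors carried by segments in order to study the dynamics of hard spheres, and Alves--Tzavaras \cite{AT} apply it to the stress of a continuum with Riesz interactions. Projecting a stress onto planes before using a determinant inequality is the method of the recent work of De~Philippis--Pigati \cite{DP} and Firester--Tsiamis \cite{FT} on Michael--Simon inequalities. Our treatment of the distribution follows the doubling and reverse H\"older arguments of Bauman \cite{Bau} and Fabes--Stroock \cite{FS} for adjoint elliptic equations. The counterexample is a construction of Cauchy--Born type, in the spirit of E--Ming \cite{EM} and Ortner--Theil \cite{OT}.

\subsection*{Outline}

Section \ref{notation} fixes notation and Section \ref{results} states the results. Section \ref{variation} extracts what we need from the first and second variations. The energy bound is proved in Section \ref{bounding} and the results on distribution in Section \ref{distribution}. Section \ref{crystals}, which can be read independently, constructs the counterexample.

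\section{Notation}\label{notation}

Throughout, $M\subset\R^p$ is a smooth, compact, connected submanifold without boundary, of dimension $d\ge2$, and $s>d$. Except in the examples, we dilate $M$ so that its diameter is at most $1$. The letters $c,C$ denote positive constants that depend only on $M$ and $s$.

We write $\sigma$ for surface measure on $M$, normalized to have mass one, and $B(z,r):=\{x\in M:|x-z|<r\}$. Let $\Pi_x$ be the orthogonal projection of $\R^p$ onto $T_xM$. For $x,y,z\in M$ and $0<r\le1$,
\begin{equation}\label{geometry}
|(I-\Pi_x)(x-y)|\le C|x-y|^2,\qquad \|\Pi_x-\Pi_y\|\le C|x-y|,\qquad cr^d\le\sigma(B(z,r))\le Cr^d .
\end{equation}

A \emph{configuration} $\x$ consists of $N\ge2$ distinct points of $M$, and $\mu_\x:=\frac1N\sum_i\delta_{x_i}$ is its empirical distribution. We abbreviate $\Pi_i:=\Pi_{x_i}$. For a \emph{bond}, that is, an ordered pair $i\ne j$, we put
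$$
r_{ij}:=|x_i-x_j|,\qquad e_{ij}:=\frac{x_i-x_j}{r_{ij}},\qquad x_{ij}(t):=(1-t)x_i+tx_j .
$$
The energy of the $i$th point, the part of it in bonds of length at most $h$, and the force on it are
$$
E_i:=\sum_{j:j\ne i}r_{ij}^{-s},\qquad E_i^h:=\sum_{j:\,0<r_{ij}\le h}r_{ij}^{-s},\qquad F_i:=\sum_{j:j\ne i}r_{ij}^{-s-1}e_{ij}.
$$
Thus $E=\sum_iE_i$, and the Euclidean gradient of $E$ in $x_i$ is $-2sF_i$.

Given $0<h\le1$, let $\ell_i:=\min\{h,\min_{j\ne i}r_{ij}\}$. The balls $B(x_i,\ell_i/2)$ are disjoint. Taking $h=1$ gives $\sum_i\ell_i^d\le C$ and $\ell_i^{-s}\le E_i$, so by Jensen's inequality every configuration satisfies
\begin{equation}\label{lower}
E(\x)\ge cN^{1+s/d}.
\end{equation}

\begin{defn}
A configuration is an \emph{equilibrium} if it is a critical point of $E$ on $M^N$, that is, if $\Pi_iF_i=0$ for all $i$. Its \emph{index} is the number of negative eigenvalues of the Hessian of $E$, counted with multiplicity. An equilibrium is \emph{stable} if its index is zero.
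\end{defn}

Every local minimizer is a stable equilibrium. We never assume nondegeneracy.

\section{Statement and review of main results}\label{results}

\subsection*{The energy of equilibria}

Our basic estimate limits the share of the energy that short bonds can carry.

\begin{prop}\label{short}
Let $\x$ be an equilibrium of index $m$. For every $0<h\le1$ and every $S\subset\{1,\dots,N\}$,
$$
\sum_{i\in S}E_i^h\le Ch\,\big(|S|^{1/d}+m\big)\,E(\x).
$$
\end{prop}

When $s>d$ the long bonds cannot carry the rest, unless the energy is small. This gives the main theorem.

\begin{thm}\label{main}
Every equilibrium of $N$ points with index $m$ satisfies
$$
E(\x)\le CN\big(N^{1/d}+m\big)^s .
$$
In particular, every stable equilibrium, and hence every local minimizer, satisfies
$$
cN^{1+s/d}\le E(\x)\le CN^{1+s/d}.
$$
\end{thm}

\begin{cor}\label{flow}
Suppose $M$ is real analytic. For every $N$ and almost every initial configuration, the gradient flow of $E$ converges to a stable equilibrium. Its limiting energy is therefore at most $C$ times the global minimum.
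\end{cor}

\begin{ex}
Take $N$ equally spaced points on a great circle of $S^d$. This is an equilibrium by symmetry. Its energy is of order $N^{1+s}$ and its index is at most $dN$. So Theorem \ref{main} has the right order at both ends of the range of $m$, and ``almost every'' cannot be replaced by ``every'' in Corollary \ref{flow}.
\end{ex}

\begin{ex}
Theorem \ref{main} fails if $M$ has a boundary. Let $M$ be the closed unit ball of $\R^d$, and place the points at a minimizer for the boundary sphere. Moving any point radially inward increases the energy to first order, so this is a local minimizer in the ball. Its energy is of order $N^{1+s/(d-1)}$.
\end{ex}

\subsection*{The distribution of stable equilibria}

By Theorem \ref{main}, at most $Ct^sN$ points of a stable equilibrium have a neighbor within distance $tN^{-1/d}$. An energy bound does not prevent half of the manifold from being empty, but stability does.

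\begin{thm}\label{spread}
There are exponents $\gamma,\kappa>0$, depending only on $M$ and $s$, such that the following hold.
\begin{enumerate}
\item Every stable equilibrium satisfies
$$
\mu_\x(B(z,r))\ge cr^\kappa\qquad\text{for all } z\in M\text{ and } CN^{-\gamma}\le r\le1 .
$$
In particular, its covering radius is at most $CN^{-\gamma}$.
\item If $\mu$ is a weak limit of empirical distributions of stable equilibria with $N\to\infty$, then $\mu$ and $\sigma$ are mutually absolutely continuous.
\end{enumerate}
\end{thm}

\subsection*{Strained crystals}

Let $\T:=\R^2/(\Z\times\sqrt3\,\Z)$ and $\phi(y):=\cos 2\pi y^1$. For $|\lambda|<1$, embed $\T$ in $\mathbb C^2=\R^4$ by
\begin{equation}\label{torus}
X_\lambda(y):=\frac{1+\lambda\phi(y)}{2\pi}\Big(e^{2\pi\ii y^1},\ \sqrt3\,e^{2\pi\ii y^2/\sqrt3}\Big).
\end{equation}
The image $M_\lambda$ is a real analytic surface, and $X_0$ is an isometric embedding. We regard $\phi$ as a function on $M_\lambda$.

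\begin{thm}\label{counter}
Let $s>2$. There are $\lambda_0,C>0$, depending only on $s$, with the following property. For $0<\lambda\le\lambda_0$ and all large $n$, the energy on $M_\lambda$ has a local minimizer $\x_n$ with $N=2n^2$ points, such that
\begin{equation}\label{bias}
\limsup_{n\to\infty}\left|\int\phi\,d\mu_{\x_n}-\int\phi\,d\sigma+\frac{s-2}{3s+2}\,\lambda\right|\le C\lambda^2 .
\end{equation}
No subsequence of $\mu_{\x_n}$ converges to $\sigma$, and $\liminf_{n\to\infty}E(\x_n)/\min_{M_\lambda^N}E>1$.
\end{thm}

\begin{rem}
Thus in general the constant factor in Theorem \ref{main} cannot be improved to $1+o(1)$, and Theorem \ref{spread} cannot be improved to $\mu=\sigma$. The factor $s-2$ in \eqref{bias} comes from the shear modulus of the triangular lattice. A crystal that resists shear does not equalize its density, whereas on a curve there is no shear.
\end{rem}

\begin{rem}
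The exponents $\gamma,\kappa$ given by our proof are poor. We do not know whether stable equilibria always have separation and covering radius of order $N^{-1/d}$. Our counterexample is a two dimensional torus, and it does not decide equidistribution on the round sphere.
\end{rem}

\section{First and second variation}\label{variation}

In this section $\x$ is an equilibrium of index $m$.

\subsection*{Force balance}

\begin{lem}\label{first}
We have $|F_i|\le CE_i$ for all $i$. Consequently, for every $Y\in C^1(\R^p;\R^p)$,
\begin{equation}\label{virial}
\Big|\sum_{i\ne j}r_{ij}^{-s}\int_0^1\big\la DY(x_{ij}(t))\,e_{ij},e_{ij}\big\ra\,dt\Big|\le C\sum_iE_i\,|Y(x_i)| .
\end{equation}
\end{lem}

\begin{proof}
At an equilibrium $F_i=(I-\Pi_i)F_i$, and $|(I-\Pi_i)e_{ij}|\le Cr_{ij}$ by \eqref{geometry}. This proves the first claim. The sum on the left of \eqref{virial} equals
$$
\sum_{i\ne j}r_{ij}^{-s-1}\la e_{ij},Y(x_i)-Y(x_j)\ra=2\sum_i\la F_i,Y(x_i)\ra ,
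$$
which gives the second.
\end{proof}

\subsection*{Buckling}

For $v=(v_1,\dots,v_N)\in(\R^p)^N$ write $v_{ij}:=v_i-v_j$, and define the inner product
$$
\mc B(v,w):=\sum_{i\ne j}r_{ij}^{-s-2}\la v_{ij},w_{ij}\ra+\sum_iE_i\la v_i,w_i\ra .
$$

\begin{lem}\label{second}
There are $w^1,\dots,w^m\in(\R^p)^N$ with $\mc B(w^l,w^l)\le1$ such that, for all $v\in(\R^p)^N$,
\begin{equation}\label{korn}
\sum_{i\ne j}r_{ij}^{-s-2}|\Pi_iv_{ij}|^2\le C\sum_{i\ne j}r_{ij}^{-s-2}|\la e_{ij},v_{ij}\ra|^2+C\sum_iE_i|v_i|^2+\sum_{l=1}^m|\mc B(v,w^l)|^2 .
\end{equation}
\end{lem}

\begin{proof}
Move $x_i$ along the geodesic with initial velocity $\xi_i:=\Pi_iv_i$. Its initial acceleration $a_i$ is normal to $M$, and $|a_i|\le C|v_i|^2$. Differentiating twice gives
$$
\operatorname{Hess}E(\xi,\xi)=s\sum_{i\ne j}r_{ij}^{-s-2}\Big[(s+2)\la e_{ij},\xi_{ij}\ra^2-|\xi_{ij}|^2-r_{ij}\la e_{ij},a_i-a_j\ra\Big].
$$
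By \eqref{geometry},
$$
|\la e_{ij},a_i\ra|\le Cr_{ij}|v_i|^2,\qquad |\la e_{ij},\xi_i-v_i\ra|\le Cr_{ij}|v_i|,\qquad |\xi_{ij}-\Pi_iv_{ij}|\le Cr_{ij}|v_j| .
$$
Hence, for a large enough $C$,
$$
\frac2s\operatorname{Hess}E(\xi,\xi)\le\mc Q(v):=C\sum_{i\ne j}r_{ij}^{-s-2}\la e_{ij},v_{ij}\ra^2+C\sum_iE_i|v_i|^2-\sum_{i\ne j}r_{ij}^{-s-2}|\Pi_iv_{ij}|^2 .
$$
On a subspace where $\mc Q$ is negative definite, the map $v\mapsto\xi$ is injective and the Hessian is negative definite on its image. So $\mc Q$ has at most $m$ negative eigenvalues with respect to $\mc B$. They are at least $-1$, because $\mc Q(v)\ge-\mc B(v,v)$. Let the $w^l$ be corresponding $\mc B$-orthonormal eigenvectors, completed by zero vectors if necessary. Then $\mc Q(v)\ge-\sum_l\mc B(v,w^l)^2$, which is \eqref{korn}.
\end{proof}

We now insert waves of wavelength comparable to $h$. For $0<h\le1$ and $1\le b\le p$, let $x_i^b$ be the $b$th coordinate of $x_i$, and put
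$$
\omega_{ij}:=\min\{1,h/r_{ij}\},\qquad \tilde v^{\,b}_i:=h\exp(\ii x_i^b/h)\,v_i,\qquad \mc D(v):=\sum_{b=1}^p\sum_{l=1}^m|\mc B(\tilde v^{\,b},w^l)|^2 .
$$
Here $\mc B$ is extended complex linearly. Note that $\mc D=0$ for a stable equilibrium.

\begin{lem}\label{waves}
For all $0<h\le1$ and $v\in(\R^p)^N$,
\begin{equation}\label{elliptic}
\begin{aligned}
c\sum_iE_i^h|\Pi_iv_i|^2\le{}&\sum_{i\ne j}r_{ij}^{-s}\omega_{ij}^2\la e_{ij},v_i\ra^2+h^2\sum_{0<r_{ij}\le h}r_{ij}^{-s-2}\la e_{ij},v_{ij}\ra^2\\
&+h^2\sum_iE_i|v_i|^2+\mc D(v).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
By taking real and imaginary parts, \eqref{korn} holds for complex vectors. Apply it to $\tilde v^{\,b}$ and sum over $b$. Write $\theta_b:=(x_i^b-x_j^b)/h$. If $r_{ij}\le h$ then $|\theta_b|\le1$, and keeping only imaginary parts gives
$$
\sum_b|\Pi_i\tilde v^{\,b}_{ij}|^2=h^2\sum_b\big|e^{\ii\theta_b}\Pi_iv_i-\Pi_iv_j\big|^2\ge h^2|\Pi_iv_i|^2\sum_b\sin^2\theta_b\ge\tfrac12r_{ij}^2|\Pi_iv_i|^2 .
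$$
This bounds the left side of \eqref{korn} from below. On the right side we use
$$
|\la e_{ij},\tilde v^{\,b}_{ij}\ra|\le
\begin{cases}
r_{ij}|\la e_{ij},v_i\ra|+h|\la e_{ij},v_{ij}\ra|,& r_{ij}\le h,\\
h|\la e_{ij},v_i\ra|+h|\la e_{ij},v_j\ra|,& r_{ij}>h,
\end{cases}
$$
together with $|\tilde v_i^{\,b}|=h|v_i|$ and the symmetry between $i$ and $j$.
\end{proof}

For slowly varying $v$, inequality \eqref{elliptic} says that the bonds cannot all be nearly orthogonal to a tangent direction. This is the ellipticity described in the introduction.

\section{Bounding the energy}\label{bounding}

We use the following form of compensated integrability. It follows from Theorem 2.3 of Serre \cite{Ser}, applied on balls whose radius tends to infinity. The divergence is taken row by row.

\begin{thm}[Serre]\label{serre}
Let $d\ge2$, and let $A$ be a smooth map from $\R^d$ to the positive semidefinite symmetric $d\times d$ matrices. Suppose that $A$ and its first derivatives decay exponentially. Then
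$$
\big\|(\det A)^{1/d}\big\|_{L^{d/(d-1)}}\le C_d\,\|\Div A\|_{L^1}.
$$
\end{thm}

We apply it on tangent planes. By \eqref{geometry}, there is $0<\rho\le1$ such that $\|\Pi_x-\Pi_y\|\le\frac12$ whenever $|x-y|\le2\rho$. Given $x_0\in M$, write $L:=T_{x_0}M$ and $\Pi_0:=\Pi_{x_0}$. Then
\begin{equation}\label{nondeg}
|\Pi_xa|\ge\tfrac12|a|\qquad\text{for all } a\in L,\ x\in B(x_0,2\rho).
\end{equation}
On $L$ we use the probability density $\eta(z):=c_dh^{-d}\exp(-\sqrt{1+|z|^2/h^2})$. It satisfies
\begin{equation}\label{eta}
|\nabla\eta|\le\eta/h,\qquad \eta(z')\ge e^{-|z-z'|/h}\eta(z).
\end{equation}

\subsection*{Short bonds}

\begin{proof}[Proof of Proposition \ref{short}]
Cover $M$ by a fixed finite family of balls of radius $\rho$. By splitting $S$, we may assume that $x_i\in B(x_0,\rho)$ for all $i\in S$, for some $x_0\in M$. Choose a $1/\rho$-Lipschitz function $\chi:M\to[0,1]$ that equals $1$ on $B(x_0,\rho)$ and vanishes outside $B(x_0,2\rho)$. Put $\chi_i:=\chi(x_i)$, and for $z\in L$ put $\eta_i=\eta_i(z):=\eta(z-\Pi_0x_i)$. Define a function and a tensor on $L$ by
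\begin{align*}
P(z)&:=\sum_{i\in S}E_i^h\,\eta_i(z),\\
A(z)&:=\sum_{i\ne j}r_{ij}^{-s}\,\Pi_0e_{ij}\otimes\Pi_0e_{ij}\int_0^1\eta\big(z-\Pi_0x_{ij}(t)\big)\,dt+h^2\sum_iE_i\,\eta_i(z)\,I .
\end{align*}

\emph{Step 1: the divergence of $A$.} We have
$$
\frac d{dt}\,\eta\big(z-\Pi_0x_{ij}(t)\big)=r_{ij}\big\la\Pi_0e_{ij},\nabla\eta(z-\Pi_0x_{ij}(t))\big\ra .
$$
Therefore
$$
\Div A=\sum_{i\ne j}r_{ij}^{-s-1}(\eta_j-\eta_i)\,\Pi_0e_{ij}+h^2\sum_iE_i\nabla\eta_i=-2\sum_i\eta_i\,\Pi_0F_i+h^2\sum_iE_i\nabla\eta_i .
$$
By Lemma \ref{first} and \eqref{eta}, $\|\Div A\|_{L^1}\le CE$. Theorem \ref{serre} gives
\begin{equation}\label{det}
\big\|(\det A)^{1/d}\big\|_{L^{d/(d-1)}}\le CE .
\end{equation}

\emph{Step 2: a lower bound for $A$.} Fix $z\in L$ and a unit vector $a\in L$. We apply Lemma \ref{waves} to $v=v^{z,a}$, where $v_i:=\chi_i\sqrt{\eta_i}\,a$. By \eqref{nondeg}, the left side of \eqref{elliptic} is at least $cP(z)$. By \eqref{eta},
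\begin{equation}\label{diff}
\big|\chi_i\sqrt{\eta_i}-\chi_j\sqrt{\eta_j}\big|\le C\,\frac{r_{ij}}h\,(\chi_i+h)\sqrt{\eta_i}\qquad\text{if } r_{ij}\le h .
\end{equation}
So the first two terms on the right of \eqref{elliptic} are at most $C\sum_{i\ne j}r_{ij}^{-s}\omega_{ij}^2\eta_i\la e_{ij},a\ra^2$. Again by \eqref{eta},
$$
\int_0^1\eta\big(z-\Pi_0x_{ij}(t)\big)\,dt\ge\eta_i\int_0^1e^{-tr_{ij}/h}\,dt\ge c\,\omega_{ij}\eta_i\ge c\,\omega_{ij}^2\eta_i .
$$
It follows that $cP(z)\le\la A(z)a,a\ra+\mc D(v^{z,a})$.

The map $a\mapsto\mc D(v^{z,a})$ is a nonnegative quadratic form on $L$. Let $D(z)$ be its trace. Taking $a$ to be an eigenvector for the least eigenvalue of $A(z)$, we obtain
\begin{equation}\label{pointwise}
cP(z)\le(\det A(z))^{1/d}+D(z).
\end{equation}

\emph{Step 3: the unstable directions.} We claim that
\begin{equation}\label{defect}
\int_LD(z)\,dz\le CmhE .
\end{equation}
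If $m=0$ there is nothing to prove. In general, put $W_i:=\chi_i^2\sum_{j:j\ne i}r_{ij}^{-s}\omega_{ij}^2+h^2E_i$. We first show that
\begin{equation}\label{flux}
\sum_iW_i\,e^{-|z-\Pi_0x_i|/(2h)}\le ChE\qquad\text{for all } z\in L .
\end{equation}
Let $\Theta$ be the odd function with $\Theta'(t)=e^{-|t|/(2h)}$, so that $|\Theta|\le2h$. For a unit vector $a\in L$, use \eqref{virial} with $Y(x):=\Theta(\la x-z,a\ra)\,a$. All terms on the left are nonnegative, and $|\la x_{ij}(t)-z,a\ra|\le|z-\Pi_0x_i|+tr_{ij}$. Summing over an orthonormal basis of $L$ gives
$$
\sum_{i\ne j}r_{ij}^{-s}\,\omega_{ij}\,|\Pi_0e_{ij}|^2\,e^{-|z-\Pi_0x_i|/(2h)}\le ChE .
$$
If $\chi_i\ne0$, then $|\Pi_0e_{ij}|\ge|\Pi_ie_{ij}|-\frac12\ge\frac12-Cr_{ij}$. Hence $1\le C|\Pi_0e_{ij}|^2+Cr_{ij}^2$, and so $\omega_{ij}^2\le C\omega_{ij}|\Pi_0e_{ij}|^2+Ch^2$. This proves \eqref{flux}.

Now fix $a$, $b$ and $w=w^l$, and let $v=v^{z,a}$. We have $|\tilde v_i^{\,b}|\le h\sqrt{\eta_i}$. Using \eqref{diff} for $r_{ij}\le h$ and the triangle inequality for $r_{ij}>h$, we also have
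$$
|\tilde v^{\,b}_{ij}|\le Cr_{ij}\omega_{ij}\big[(\chi_i+h)\sqrt{\eta_i}+(\chi_j+h)\sqrt{\eta_j}\big].
$$
Put $\beta_i:=\sum_{j:j\ne i}r_{ij}^{-s-2}|w_{ij}|^2+E_i|w_i|^2$, so that $\sum_i\beta_i\le1$. Two applications of the Cauchy--Schwarz inequality give
$$
|\mc B(\tilde v^{\,b},w)|^2\le C\Big(\sum_i\sqrt{\eta_iW_i\beta_i}\Big)^2\le C\Big(\sum_iW_i\sqrt{\eta_i}\Big)\Big(\sum_i\beta_i\sqrt{\eta_i}\Big).
$$
By \eqref{flux}, the first factor is at most $Ch^{1-d/2}E$. The integral of the second factor over $z\in L$ is at most $Ch^{d/2}$. Summing over $b$, $l$ and an orthonormal basis of vectors $a$ proves \eqref{defect}.

\emph{Step 4: conclusion.} Let $\Omega\subset L$ be the union of the balls of radius $h$ centered at the points $\Pi_0x_i$, $i\in S$. Its volume is at most $C|S|h^d$, and $\int_\Omega\eta_i\ge c$ for $i\in S$. By \eqref{pointwise}, H\"older's inequality, \eqref{det} and \eqref{defect},
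\[
\sum_{i\in S}E_i^h\le C\int_\Omega P\le C|\Omega|^{1/d}E+CmhE\le Ch\big(|S|^{1/d}+m\big)E .\qedhere
\]
\end{proof}

\subsection*{Long bonds}

The next lemma holds for every configuration. It is here that we need $s>d$.

\begin{lem}\label{long}
For $0<h\le1$,
$$
\sum_{r_{ij}>h}r_{ij}^{-s}\le CNh^{-s}+Ch^{d-s}N^{1-d/s}E^{d/s}.
$$
\end{lem}

\begin{proof}
Let $n(z)$ be the number of points in $B(z,h/4)$. If $r_{ij}>h$, $z\in B(x_i,h/4)$ and $z'\in B(x_j,h/4)$, then $h/2<|z-z'|\le\frac32r_{ij}$. Averaging over such $z,z'$ gives
$$
\sum_{r_{ij}>h}r_{ij}^{-s}\le Ch^{-2d}\iint_{|z-z'|>h/2}\frac{n(z)n(z')}{|z-z'|^s}\,\sigma(dz)\sigma(dz')\le Ch^{-d-s}\int n^2\,d\sigma .
$$
In the last step we used $2n(z)n(z')\le n(z)^2+n(z')^2$ and the bound $\int_{|z-z'|>h/2}|z-z'|^{-s}\sigma(dz')\le Ch^{d-s}$.

Since the balls $B(x_i,\ell_i/2)$ are disjoint, the sum of $\ell_i^d$ over the points in $B(z,h/4)$ is at most $Ch^d$. By the Cauchy--Schwarz inequality,
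$$
n(z)^2\le Ch^d\sum_{x_i\in B(z,h/4)}\ell_i^{-d},\qquad\text{and so}\qquad\int n^2\,d\sigma\le Ch^{2d}\sum_i\ell_i^{-d}.
$$
Finally, $\ell_i^{-d}\le h^{-d}+E_i^{d/s}$, and $\sum_iE_i^{d/s}\le N^{1-d/s}E^{d/s}$ by H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C_1\ge1$ be the constant of Proposition \ref{short}, and take
$$
h:=\frac1{2C_1(N^{1/d}+m)} .
$$
Bonds of length at most $h$ then carry at most half of the energy. So $E/2$ is bounded by the right side of Lemma \ref{long}. In terms of $q:=Eh^s/N$, this reads $q\le C(1+q^{d/s})$. Since $d/s<1$, we conclude that $q\le C$, which is the claimed upper bound. The lower bound is \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{flow}]
This is the usual argument for avoidance of saddles; cf.\ \cite{LSJR}. The sublevel sets of $E$ are compact sets of configurations, and $E$ is real analytic. By {\L}ojasiewicz's theorem \cite{Loj}, every trajectory converges to an equilibrium.

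Let $\Phi_k$ be the time-$k$ map of the flow. By the center-stable manifold theorem \cite[Theorem III.7]{Shu}, each equilibrium of positive index has a neighborhood $U$ with the following property: the points whose forward orbit under $\Phi_1$ stays in $U$ lie in a $C^1$ submanifold $W_U$ of positive codimension. Countably many such $U$ cover all equilibria of positive index. A trajectory that converges to one of them starts in $\Phi_k^{-1}(W_U)$ for one of these $U$ and some integer $k$. These sets are null, because $\Phi_k$ is a local diffeomorphism. The last claim follows from Theorem \ref{main} and \eqref{lower}.
\end{proof}

\section{Recovering the distribution from the stress}\label{distribution}

In this section $\x$ is a stable equilibrium. We record the positions and directions of its bonds in the probability measure
$$
V:=\frac1E\sum_{i\ne j}r_{ij}^{-s}\,\delta_{(x_i,e_{ij})}\qquad\text{on } M\times S^{p-1}.
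$$
Its first marginal is $\varpi:=E^{-1}\sum_iE_i\delta_{x_i}$. By Theorem \ref{main} and Lemma \ref{long},
\begin{equation}\label{tail}
\sum_{r_{ij}>tN^{-1/d}}r_{ij}^{-s}\le Ct^{d-s}E\qquad\text{for all } t\ge1 .
\end{equation}
Proposition \ref{short} remains true, trivially, for $h>1$. Combining it with \eqref{tail} gives $\varpi(U)\le Ct\,\mu_\x(U)^{1/d}+Ct^{d-s}$ for every $U\subset M$ and $t\ge1$. Optimizing in $t$, we get
\begin{equation}\label{compare}
\varpi(U)\le C\mu_\x(U)^\alpha,\qquad \alpha:=\frac{s-d}{d(s-d+1)} .
\end{equation}
So it suffices to bound $\varpi$ from below. We write $\|v\|_{\mathrm{Lip}}$ for the sum of the supremum norm and the Lipschitz constant of $v$.

\begin{lem}\label{weak}
Let $\varepsilon:=N^{-\min\{1,s-d\}/(2d)}$. For all $Y\in C^2_c(\R^p;\R^p)$ and all Lipschitz $v:M\to\R^p$,
\begin{align}
\Big|\int\la DY(x)e,e\ra\,dV\Big|&\le C\int|Y|\,d\varpi+C\varepsilon\|D^2Y\|_\infty,\label{W1}\\
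\int|\Pi_xv(x)|^2\,d\varpi&\le C\int\la v(x),e\ra^2\,dV+C\varepsilon\|v\|_{\mathrm{Lip}}^2 .\label{W2}
\end{align}
\end{lem}

\begin{proof}
Take $h:=N^{-1/(2d)}\le\varepsilon$. By \eqref{tail}, bonds longer than $h$ carry energy at most $C\varepsilon E$. In particular $\sum_{i\ne j}r_{ij}^{1-s}\le C\varepsilon E$. Since $\|DY(x_{ij}(t))-DY(x_i)\|\le r_{ij}\|D^2Y\|_\infty$, inequality \eqref{W1} follows from \eqref{virial}.

For \eqref{W2}, apply Lemma \ref{waves} with $v_i:=v(x_i)$. Replacing $E_i^h$ by $E_i$ on the left costs at most $C\varepsilon\|v\|_\infty^2E$. The second and third terms on the right are at most $h^2\|v\|_{\mathrm{Lip}}^2E$, and $\mc D=0$.
\end{proof}

The next two lemmas concern an arbitrary probability measure $V$ on $M\times S^{p-1}$, with first marginal $\varpi$.

\begin{lem}\label{doubling}
Suppose $V$ satisfies \eqref{W1} and \eqref{W2} for some $\varepsilon\ge0$. There are $r_0,\kappa_0>0$, depending only on $M$ and $s$, such that for all $z\in M$,
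\begin{align}
\varpi(B(z,2r))&\le C\varpi(B(z,r))+C\varepsilon r^{-2},&&0<r\le r_0,\label{dbl}\\
\varpi(B(z,r))&\ge cr^{\kappa_0}-\varepsilon r^{-2},&&0<r\le1 .\label{growth}
\end{align}
\end{lem}

\begin{proof}
By \eqref{geometry}, there is $0<R_0\le1$ such that $|\Pi_x(x-z)|\ge\frac12|x-z|$ for $x\in B(z,R_0)$. For $R\le R_0$, put $y:=(x-z)/R$ and $g:=(1-|y|^2)_+$. The field $Y:=g^3\,(x-z)$ satisfies
$$
\la DYe,e\ra=g^3-6g^2\la y,e\ra^2,\qquad |Y|\le g^3,\qquad\|D^2Y\|_\infty\le C/R .
$$
Use \eqref{W2} with $v:=gy$, and then \eqref{W1}. This gives
$$
\frac14\int g^2|y|^2\,d\varpi\le C\int g^2\la y,e\ra^2\,dV+C\varepsilon R^{-2}\le C\int g^3\,d\varpi+C\varepsilon R^{-2}.
$$
Since $g^2|y|^2=g^2-g^3$, there is $C_2\ge1$ such that
$$
\int g^2\,d\varpi\le C_2\int g^3\,d\varpi+C\varepsilon R^{-2}.
$$
Define $\theta\in(0,1)$ by $1-\theta^4=1/(2C_2)$. Outside $B(z,\theta^2R)$ we have $C_2g^3\le g^2/2$, so that part of the right side can be absorbed. On $B(z,\theta R)$ we have $g\ge1-\theta^2$. Hence
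$$
\varpi(B(z,\theta R))\le C\varpi(B(z,\theta^2R))+C\varepsilon R^{-2}.
$$
Iterating this a fixed number of times proves \eqref{dbl}.

Put $f_z(r):=\varpi(B(z,r))+\varepsilon r^{-2}$. Since $\varpi$ has mass one, $f_{z'}(r_0)\ge c$ for some $z'\in M$. By \eqref{dbl}, $f_{z'}(r_0)\le Cf_z(r_0)$ whenever $|z-z'|<r_0$. As $M$ is compact and connected, any two points are joined by a bounded number of such steps. So $f_z(r_0)\ge c$ for all $z$.

Also by \eqref{dbl}, $f_z(r')\le Cf_z(r)$ whenever $r\le r_0$ and $r\le r'\le2r$. Iteration gives $f_z(r)\ge cr^{\kappa_0}$ for $r\le r_0$. For $r_0\le r\le1$ we simply use $f_z(r)\ge r_0^2f_z(r_0)$.
\end{proof}

\begin{lem}\label{positive}
Suppose $V$ satisfies \eqref{W1} and \eqref{W2} with $\varepsilon=0$. Then $\sigma\ll\varpi$.
\end{lem}

\begin{proof}
Fix $x_0\in M$ and $R\le\min\{\rho,r_0\}$, and write $B_R:=B(x_0,R)$. Let $L,\Pi_0,\eta$ be as in Section \ref{bounding}. Choose a smooth $\chi:\R^p\to[0,1]$ with $|\nabla\chi|\le2/R$, equal to $1$ for $|x-x_0|\le R$ and to $0$ for $|x-x_0|\ge2R$. Let $\nu$ be the push forward of $\chi^2\varpi$ by $\Pi_0$, and put
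$$
A(z):=\int\chi(x)^2\,\eta(z-\Pi_0x)\,\Pi_0e\otimes\Pi_0e\,dV,\qquad z\in L .
$$
For $a\in L$, apply \eqref{W2} to $v(x):=\chi(x)\sqrt{\eta(z-\Pi_0x)}\,a$. By \eqref{nondeg}, this gives $A\ge c\,(\eta*\nu)\,I$.

Next let $\psi\in C_c^\infty(L;L)$ with $|\psi|\le1$, and put $\Psi(x):=(\eta*\psi)(\Pi_0x)$ and $Y:=\chi^2\Psi$. Then
$$
\int_L\operatorname{tr}(A\,D\psi)\,dz=\int\Big[\la DYe,e\ra-2\chi\la\nabla\chi,e\ra\la\Psi,e\ra\Big]dV .
$$
So \eqref{W1} and \eqref{dbl} give $\|\Div A\|_{L^1}\le CR^{-1}\varpi(B_R)$. By Theorem \ref{serre}, the same bound holds for $\|\eta*\nu\|_{L^{d/(d-1)}}$. Letting $h\to0$, we see that $\nu$ has a density satisfying this bound. Projection does not increase $d$-dimensional measure, so H\"older's inequality gives
\begin{equation}\label{ainfty}
\varpi(K)\le\nu(\Pi_0K)\le C\Big(\frac{\sigma(K)}{R^d}\Big)^{1/d}\varpi(B_R)
\end{equation}
for compact $K\subset B_R$. By inner regularity, the bound on $\varpi(K)$ holds for all Borel $K\subset B_R$.

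Suppose that $\varpi(H)=0$ and $\sigma(H)>0$. Let $x_0$ be a Lebesgue density point of $H$, and take $K=B_R\setminus H$. Then \eqref{ainfty} gives $\varpi(B_R)\le\frac12\varpi(B_R)$ for small $R$. This contradicts \eqref{growth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spread}]
By Lemmas \ref{weak} and \ref{doubling}, $\varpi(B(z,r))\ge cr^{\kappa_0}$ whenever $C\varepsilon^{1/(\kappa_0+2)}\le r\le1$. With \eqref{compare}, this proves the first statement for
$$
\kappa=\frac{\kappa_0}\alpha,\qquad\gamma=\frac{\min\{1,s-d\}}{2d(\kappa_0+2)} .
$$

For the second statement, let $K\subset M$ be compact and let $K^t$ be its open $t$-neighborhood in $M$. Define $\ell_i$ with $h=N^{-1/d}$. By Theorem \ref{main}, $\sum_i\ell_i^{-s}\le CN^{1+s/d}$. For large $N$ we also have $\sum_{x_i\in K^t}\ell_i^d\le C\sigma(K^{2t})$. By H\"older's inequality,
$$
N\mu_\x(K^t)\le\Big(\sum_{x_i\in K^t}\ell_i^d\Big)^{\frac s{s+d}}\Big(\sum_i\ell_i^{-s}\Big)^{\frac d{s+d}}\le CN\sigma(K^{2t})^{\frac s{s+d}} .
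$$
Letting $N\to\infty$ and then $t\to0$ gives $\mu(K)\le C\sigma(K)^{s/(s+d)}$. Thus $\mu\ll\sigma$.

Now pass to a subsequence along which $V$ converges weakly, and let $\varpi_\infty$ be the first marginal of the limit. The limit satisfies \eqref{W1} and \eqref{W2} with $\varepsilon=0$, so $\sigma\ll\varpi_\infty$ by Lemma \ref{positive}. Applying \eqref{compare} to $K^t$ and taking the same two limits gives $\varpi_\infty(K)\le C\mu(K)^\alpha$. Hence $\sigma\ll\varpi_\infty\ll\mu$.
\end{proof}

\section{Strained crystals on a torus}\label{crystals}

In this section $d=2$ and $s>2$. Constants depend only on $s$, and $n$ is sufficiently large.

Let $\Lambda$ be the triangular lattice generated by $(1,0)$ and $(\frac12,\frac{\sqrt3}2)$. The image $G$ of $n^{-1}\Lambda$ in $\T$ is a group with $N=2n^2$ elements, and we write $\Av$ for the average over $y\in G$. Sums over $v$ run over the nonzero elements of $G$, represented in $[-\frac12,\frac12)\times[-\frac{\sqrt3}2,\frac{\sqrt3}2)$. Put
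$$
\hat v:=v/|v|,\qquad Z:=\sum_v|v|^{-s},\qquad\nu_v:=|v|^{-s}/Z .
$$
Since $s>2$, we have $n^s\le Z\le Cn^s$, and therefore $N/Z\to0$. So the probability weights $\nu_v$ concentrate at the origin as $n\to\infty$. For $r<\frac12$, the set of $v$ with $|v|\le r$ is invariant under rotation by $60^\circ$.

A \emph{displacement} $u:G\to\R^2$ determines the points $X_\lambda(y+u(y))$, $y\in G$, on $M_\lambda$. Write $D_vu(y):=(u(y+v)-u(y))/|v|$. The energy of these points, divided by $NZ$, is
\begin{equation}\label{reduced}
\mc E(\lambda,u):=\Av\sum_v\nu_v\,H_v\big(\lambda,\,y+u(y),\,D_vu(y)\big),
\end{equation}
where
$$
H_v(\lambda,y,w):=|v|^s\,\big|X_\lambda(y+v+|v|w)-X_\lambda(y)\big|^{-s}.
$$
For $\lambda=0$ the interaction is translation invariant, with kernel
$$
K(v):=|X_0(v)-X_0(0)|^{-s}=\pi^s\big(\sin^2\pi v^1+3\sin^2(\pi v^2/\sqrt3)\big)^{-s/2}.
$$
Taylor expansion shows that
\begin{equation}\label{kernel}
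D^jK(v)=D^j|v|^{-s}+O(|v|^{2-s-j}),\qquad j=0,1,2 .
\end{equation}

We represent each character $y\mapsto e^{\ii k\cdot y}$ of $G$ by a vector $k$ of minimal length. If $k\ne0$ then $|k|>1$. For a function $u=\sum_k\hat u(k)e^{\ii k\cdot y}$ on $G$, put
$$
\|u\|_j:=\sum_k\max\{1,|k|\}^j\,|\hat u(k)|,\qquad j=-1,0,1 .
$$
The norm $\|\cdot\|_0$ is submultiplicative and dominates the supremum norm. Also
\begin{equation}\label{Dv}
\|D_vu\|_0\le\|u\|_1,\qquad\|D_v^*u\|_{-1}\le\|u\|_0 ,
\end{equation}
where adjoints and gradients are taken with respect to $\Av\la\cdot,\cdot\ra$.

\subsection*{Stability of the flat crystal}

The Hessian of $\mc E(0,\cdot)$ at a constant displacement is the Fourier multiplier
$$
\mc L(k):=\frac2Z\sum_v(1-\cos k\cdot v)\,D^2K(v).
$$

\begin{lem}\label{phonon}
For all large $n$ and all $k$, we have $\mc L(k)\ge c|k|^2I$.
\end{lem}

\begin{proof}
If the unit vector $a$ makes an angle $\theta$ with $v$, then
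$$
\la D^2|v|^{-s}a,a\ra=\tfrac s2\,|v|^{-s-2}\big(s+(s+2)\cos2\theta\big).
$$
Consider three vectors $v_1,v_2,v_3$ related by rotations through $120^\circ$, with angles $\theta_j$, and put $t_j:=1-\cos k\cdot v_j$. Since $v_1+v_2+v_3=0$, the numbers $\sqrt{2t_j}=|e^{\ii k\cdot v_j}-1|$ satisfy the triangle inequality. Heron's formula then gives $(\sum_jt_j)^2\le4\sum_{i<j}t_it_j$. With $\zeta:=e^{2\pi\ii/3}$, it follows that
$$
\Big(\sum_jt_j\cos2\theta_j\Big)^2\le|t_1+\zeta t_2+\zeta^2t_3|^2=\Big(\sum_jt_j\Big)^2-3\sum_{i<j}t_it_j\le\frac14\Big(\sum_jt_j\Big)^2 .
$$
Summing over such triples gives, for $r<\frac12$,
$$
\sum_{|v|\le r}(1-\cos k\cdot v)\,D^2|v|^{-s}\ge\frac{s(s-2)}4\sum_{|v|\le r}(1-\cos k\cdot v)\,|v|^{-s-2}\,I .
$$
By \eqref{kernel}, for a small fixed $r$ the same holds with $D^2K(v)$ on the left and half the constant on the right. Because $k$ has minimal length, the six vectors of length $1/n$ alone contribute at least $c|k|^2n^s$ to the right side. The vectors with $|v|>r$ change $\mc L(k)$ by at most $C|k|^2N/Z=o(1)|k|^2$.
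\end{proof}

\subsection*{Bending the crystal}

We write a displacement as $\tau+u$, where $\tau\in\R^2$ and $\Av u=0$. Let $\mc G_\tau(\lambda,u)$ be the mean zero part of the gradient of $\mc E(\lambda,\cdot)$ at $\tau+u$. By translation invariance, $\mc G_\tau(0,0)=0$. Put
$$
u'_\tau:=-\mc L^{-1}\,\partial_\lambda\mc G_\tau(0,0).
$$

\begin{lem}\label{bend}
There is $\lambda_0>0$, independent of $n$, such that for $|\lambda|\le\lambda_0$ the function $\mc E(\lambda,\cdot)$ has a local minimizer $\tau+u$ with $\|u-\lambda u'_\tau\|_1\le C\lambda^2$. Moreover, $\|u'_\tau\|_1\le C$.
\end{lem}

\begin{proof}
We have $H_v=Q_v^{-s/2}$, where
$$
Q_v(\lambda,y,w):=\sum_{b=1}^4\Big(\int_0^1DX^b_\lambda\big(y+t(v+|v|w)\big)(\hat v+w)\,dt\Big)^2 .
$$
The functions $Q_v$ are entire, periodic in $y$, and locally bounded uniformly in $v$ and $n$. Also $Q_v(0,y,0)\ge4/\pi^2$. So there is a fixed complex neighborhood of $\{0\}\times\T\times\{0\}$ on which all the $H_v$ are holomorphic and uniformly bounded.

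Expand $\partial_yH_v(\lambda,y+\tau+U,w)$ and $\partial_wH_v(\lambda,y+\tau+U,w)$ in powers of $(\lambda,U,w)$. By Cauchy's estimates, a coefficient of order $j$ is a periodic function of $y$ that is bounded by $C^{j+1}$ on a fixed complex strip. Its Fourier coefficients decay exponentially, so its restriction to $G$ has $\|\cdot\|_0$ norm at most $C^{j+1}$. Now the gradient of \eqref{reduced} is
$$
\sum_v\nu_v\big[\partial_yH_v+D_v^*\,\partial_wH_v\big],
$$
with both derivatives evaluated at $(\lambda,y+\tau+u,D_vu)$. By \eqref{Dv} and submultiplicativity, $\mc G_\tau$ extends to a bounded holomorphic map from a ball $|\lambda|+\|u\|_1<c$ into the mean zero functions with norm $\|\cdot\|_{-1}$. The radius and the bound do not depend on $n$ or $\tau$, and hence neither do the bounds for its derivatives on a smaller ball.

The derivative of $\mc G_\tau$ in $u$ at $(0,0)$ is $\mc L$, and $\|\mc L^{-1}g\|_1\le C\|g\|_{-1}$ by Lemma \ref{phonon}. For $|\lambda|\le\lambda_0$, the contraction mapping theorem therefore gives a real, mean zero $u_{\lambda,\tau}$ with
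$$
\mc G_\tau(\lambda,u_{\lambda,\tau})=0,\qquad\|u_{\lambda,\tau}-\lambda u'_\tau\|_1\le C\lambda^2,\qquad\|u'_\tau\|_1\le C .
$$

It remains to choose $\tau$. The second derivatives of $H_v$ at $(\lambda,y+\tau+u,D_vu)$ and at $(0,y+\tau,0)$ differ by at most $C(|\lambda|+\|u\|_1)$. For mean zero $\xi$ we have $\Av(|\xi|^2+|D_v\xi|^2)\le2\sum_k|k|^2|\hat\xi(k)|^2$. By Lemma \ref{phonon}, there is thus a fixed $\delta>0$ such that, for $|\lambda|\le\delta$, the function $u\mapsto\mc E(\lambda,\tau+u)$ is finite and convex on the mean zero ball $\|u\|_1\le\delta$. Decrease $\lambda_0$ so that $\lambda_0\le\delta$ and $\|u_{\lambda,\tau}\|_1<\delta$. Then $u_{\lambda,\tau}$ minimizes this function on the ball.

The minimum value is continuous and periodic in $\tau$, so it is least at some $\tau_*$. Then $\tau_*+u_{\lambda,\tau_*}$ minimizes $\mc E(\lambda,\cdot)$ over the set $\{\tau+u:\tau\in\R^2,\ \Av u=0,\ \|u\|_1<\delta\}$. This set is open in the space of all displacements.
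\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\x_n$ be the local minimizer given by Lemma \ref{bend}. We compute $u'_\tau$ as $n\to\infty$. All errors below are uniform in $\tau$. By \eqref{torus},
\begin{equation}\label{conformal}
|X_\lambda(y)-X_\lambda(y')|^2=(1+\lambda\phi(y))(1+\lambda\phi(y'))\,|X_0(y)-X_0(y')|^2+\frac{\lambda^2}{\pi^2}\big(\phi(y)-\phi(y')\big)^2 .
\end{equation}
Write $\phi_\tau:=\phi(\cdot+\tau)$. By the symmetry between the two ends of a bond,
$$
\partial_\lambda\mc E(0,\tau+u)=-\frac sZ\Av\sum_v\phi_\tau\big(y+u(y)\big)\,K\big(v+u(y+v)-u(y)\big).
$$
Taking the gradient at $u=0$ gives
$$
\partial_\lambda\mc G_\tau(0,0)(y)=-\frac sZ\sum_v\Big[K(v)\nabla\phi_\tau(y)+\big(\phi_\tau(y-v)-\phi_\tau(y)\big)\nabla K(v)\Big].
$$
This function contains only the frequencies $\pm k_0$, where $k_0:=(2\pi,0)$.

The weights $\nu_v$ concentrate at the origin, where they have sixfold symmetry. So the $\nu_v$-average of a polynomial in $\hat v$ of degree at most four converges to its mean over the unit circle. Using \eqref{kernel}, we find
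$$
\partial_\lambda\mc G_\tau(0,0)=-\frac{s(s+2)}2\nabla\phi_\tau+o(1),\qquad
\mc L(\pm k_0)=\frac{s|k_0|^2}8\begin{pmatrix}3s+2&0\\0&s-2\end{pmatrix}+o(1).
$$
Since $\nabla\phi_\tau$ points along the first axis,
$$
u'_\tau=\frac{4(s+2)}{3s+2}\,\frac{\nabla\phi_\tau}{|k_0|^2}+o(1).
$$
Now $\Av\phi_\tau=0$ and $\Av|\nabla\phi_\tau|^2=|k_0|^2/2$. Therefore
$$
\int\phi\,d\mu_{\x_n}=\Av\phi_\tau\big(y+u(y)\big)=\frac{2(s+2)}{3s+2}\,\lambda+O(\lambda^2)+o(1).
$$
On the other hand, by \eqref{conformal} the area element of $M_\lambda$ is $(1+2\lambda\phi+O(\lambda^2))\,dy$. Hence $\int\phi\,d\sigma=\lambda+O(\lambda^2)$. Subtracting proves \eqref{bias}.

After decreasing $\lambda_0$, \eqref{bias} shows that no subsequence of $\mu_{\x_n}$ converges to $\sigma$. By the theorem of Hardin--Saff \cite{HS} (see also Chapter 8 of \cite{BHS}), if a sequence of configurations with $N\to\infty$ satisfies $E/\min E\to1$, then its empirical distributions converge weakly to $\sigma$. This gives the last claim.
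\end{proof}

\end{document}
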